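\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Branched covers of cables and the tau invariant]{Equivariant Seiberg--Witten invariants of cables and the Ozsv\'ath--Szab\'o tau invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each prime $q$, Baraglia defined a concordance invariant $\theta^{(q)}$ from the equivariant Seiberg--Witten--Floer cohomology of the $q$-fold branched cover, and observed that $\theta^{(2)}$ resembles the knot Floer invariant $\nu^+$. We prove a direct relation between the two theories. On sufficiently positive cables of winding number divisible by $q$, the invariant $\theta^{(q)}$ lies between two bounds given by the knot Floer complex of the companion. This yields a formula for the Ozsv\'ath--Szab\'o invariant $\tau$ in terms of $\theta^{(q)}$, for every $q$. For the Iida--Taniguchi invariant $q_M$ it yields $\tau(K)=\lfloor q_M(K_{2,1})/2\rfloor$ for every knot $K$.
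\end{abstract}

\maketitle

\section{Introduction}

In this paper we compare the concordance invariants that come from equivariant Seiberg--Witten theory with those that come from knot Floer homology. Baraglia \cite{bar} applied the Floer cohomology of Baraglia and Hekmati \cite{bh} to the $q$-fold cyclic branched cover of a knot, where $q$ is prime, and obtained a slice genus bound $\theta^{(q)}$. He found that $\theta^{(2)}$ has many of the formal properties of the Hom--Wu invariant $\nu^+$ \cite{howu}, although the two differ on the mirror of $9_{42}$. Iida and Taniguchi \cite{it} then constructed an integer-valued slice-torus invariant $q_M\le\theta^{(2)}$ from the same theory, and Iida, Sano, Sato and Taniguchi \cite{isst} showed that $q_M$ is not a linear combination of $\tau$ and the other familiar slice-torus invariants. We show that after cabling these invariants are nevertheless governed by knot Floer homology.

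Write $K_{m,n}$ for the cable of $K$ with winding number $m\ge2$, where $n$ is coprime to $m$. Once a prime $q$ is fixed, Heegaard Floer invariants are taken over $\F=\Z/q\Z$. The simplest statement concerns $q=2$.

\begin{theorem}\label{thm:qm}
For every knot $K$ and every even $m\geq 2$,
\[
m\tau(K)+\frac{(m-1)(n-1)}2\le q_M(K_{m,n})\le m\tau(K)+\frac{(m-1)(n+1)}2 .
\]
In particular, $\tau(K)=\lfloor q_M(K_{2,1})/2\rfloor$.
\end{theorem}

These are the inequalities of Hedden and Van Cott for $\tau(K_{m,n})$ \cite{hed,vc}. Note that the outer terms involve $\tau(K)$, and that $q_M(K)$ does not appear.

To state the result for $\theta^{(q)}$, let $V_i(K)$ be the local $h$-invariants of \cite{ras,nw}. Let $\nu^*(K)$ be the least $s\ge0$ such that
\begin{equation}\label{equ:nustar}
V_i(K)\le\max\{0,\lceil (s-i)/2\rceil\}\quad\text{for all } i\ge0 .
\end{equation}
This is the slice genus bound given by Rasmussen's inequality \cite{ras}, so $\tau\le\nu^+\le\nu^*\le g_4$. Since $V_i\le V_{i+1}+1$, we have $\nu^*=\nu^+$ whenever $\nu^+\le1$.

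\begin{theorem}\label{thm:main}
Let $q$ be a prime dividing $m$. For every knot $K$,
\[
\theta^{(q)}(K_{m,n})\ge m\tau(K)+\frac{(m-1)(n-1)}2 .
\]
If $n>m\max\{1,2\nu^*(K)\}$, then
\[
\theta^{(q)}(K_{m,n})\le m\nu^*(K)+\frac{(m-1)(n-1)}2 .
\]
\end{theorem}

When $\tau(K)=\nu^*(K)$ the two bounds agree. By Wu's cabling formula \cite{wu}, we then have $\theta^{(q)}(K_{m,n})=\nu^+(K_{m,n})$ in the stated range. We will see that adding a large torus knot always achieves $\tau=\nu^*$. Hence each of the invariants $\theta^{(q)}$ computes $\tau$.

\begin{theorem}\label{thm:tau}
Let $q$ be a prime and $K$ a knot. If $p$ is sufficiently large, and $n$ is coprime to $q$ and sufficiently large in terms of $p$, then
\[
\tau(K)=\frac1q\left(\theta^{(q)}\big((K\#T_{p,p+1})_{q,n}\big)-\frac{(q-1)(n-1)}2\right)-\frac{p(p-1)}2 .
\]
\end{theorem}

The upper bound in Theorem \ref{thm:main} is a special case of a bound for satellites, Theorem \ref{thm:sat}. To prove it we take a branched cover of the trace of a surgery on $K$. The covering group permutes $q$ copies of the surgered manifold, and Steenrod powers turn the ordinary correction terms of that manifold into equivariant classes. A single spin$^c$-structure does not give the bound, so we combine a whole interval of them. The lower bound follows by applying the upper bound to $T_{p,p+1}\#-K$.

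Some related results should be mentioned. Non-equivariant correction terms of branched covers of satellites have been computed from the knot Floer complex of the companion, for instance by Manolescu and Owens \cite{mo} and by Hedden, Kim and Livingston \cite{hkl}. Kang, Park and Taniguchi \cite{kpt} studied cables by means of real Seiberg--Witten theory. Lewark and Zibrowius \cite{lz} showed that Rasmussen invariants of certain satellites are governed by a new invariant of the companion. Our use of branched covers of definite $4$-manifolds follows \cite{bar}. The device of adding a large torus knot appears in the work of Feller, Lewark and Lobb \cite{fll}, and the band moves between cables are of the kind used by Van Cott \cite{vc}.

The results have two limits. We do not determine $\theta^{(q)}(K_{m,n})$ when $\tau(K)<\nu^*(K)$. Also, as in \cite{bar}, the method needs a homology class divisible by $q$. It gives no new bound for the genus of primitive classes in definite $4$-manifolds.

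\subsection{Structure of the paper}
Section \ref{sec:branch} computes the equivariant Dirac index of a branched cover. Section \ref{sec:floer} uses Steenrod powers to construct classes in equivariant Floer cohomology. Section \ref{sec:upper} proves the upper bound for satellites. Section \ref{sec:lower} proves the lower bound and the three theorems above, and Section \ref{sec:ex} gives examples.

\section{Branched covers and the equivariant index}\label{sec:branch}

Fix a prime $q$ and let $G=\Z_q$. For a knot $J$, let $\Sigma_q(J)$ be its $q$-fold cyclic branched cover and let $\sigma^{(q)}(J)$ be the sum of its Levine--Tristram signatures over the non-trivial $q$-th roots of unity. A bar denotes orientation reversal, and $-J$ is the concordance inverse of $J$.

In this section and the next, $Z$ is a compact, connected, oriented, smooth, negative definite $4$-manifold with $H_1(Z;\Z)=0$ and $\partial Z=S^3\sqcup\overline Y$, where $Y$ is a rational homology sphere. Let $F\subset Z$ be a connected, oriented, properly embedded surface of genus $g$ whose boundary is a knot $J\subset S^3$. Choose a connected oriented surface $F_0\subset B^4$ bounding $J$, and put
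\[
\widehat Z=Z\cup\overline{B^4},\qquad \widehat F=F\cup\overline{F_0}.
\]
We assume that $[\widehat F]=qx$ for some $x\in H_2(\widehat Z;\Z)$.

Let $\Lambda$ be the line bundle on $\widehat Z$, trivialised near $Y$, whose relative Chern class is dual to $x$. Then $\Lambda^q$ has a section which equals $1$ near $Y$ and cuts out $\widehat F$ transversally. The $q$-th roots of this section form a cyclic branched cover $\pi:\widehat W\to\widehat Z$, which is trivial over $Y$. Write $\widehat W=W\cup\overline{W_0}$, where $W$ covers $Z$ and $W_0$ covers $B^4$. The boundary of $W$ consists of $\Sigma_q(J)$ and $q$ copies of $\overline Y$, which $G$ permutes cyclically. Recall that $\sigma(W_0)=\sigma^{(q)}(J)$.

\begin{lemma}\label{lem:betti}
We have $b_1(W)=0$ and $H^+(W)^G=0$, and
\[
b_+(W)=(q-1)g-\frac{q(q^2-1)}6x^2+\frac{\sigma^{(q)}(J)}2 .
\]
\end{lemma}
\begin{proof}
Let $\mu$ be a meridian of $F$, and let $\Gamma$ be the quotient of $\pi_1(Z\setminus F)$ by the normal closure of $\mu^q$. Then $\pi_1(W)$ is the kernel of $\Gamma\to G$. The quotient of $\Gamma$ by the kernel of $\pi_1(W)\to H_1(W;\F)$ is a finite $q$-group. Its abelianisation is generated by $\mu$, because $H_1(Z;\Z)=0$. So this group is cyclic and generated by $\mu$, and therefore has order $q$. Hence $H_1(W;\F)=0$ and $b_1(W)=0$.

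The invariant part of $H^2(W;\mathbb R)$ is $H^2(Z;\mathbb R)$, which is negative definite. Counting boundary components gives $b_3(Z)=1$ and $b_3(W)=q$. So the equality $\chi(W)=q\chi(Z)-(q-1)\chi(F)$ gives $b_2(W)=qb_2(Z)+2g(q-1)$. Cap off $Y$ and its $q$ lifts by copies of one $4$-manifold. The $G$-signature theorem and Novikov additivity then give
\begin{equation}\label{equ:sig}
\sigma(\widehat W)=q\sigma(\widehat Z)-\frac{q(q^2-1)}3x^2 .
\end{equation}
Since $\sigma(W)=\sigma(\widehat W)+\sigma^{(q)}(J)$, the formula for $b_+(W)$ follows.
\end{proof}

We lift spin$^c$-structures as in \cite[\S2]{bar}, keeping track of the group action. Identify neighbourhoods of the branch surface and of its preimage with their normal bundles $\nu$ and $\widetilde\nu$, so that $\pi$ is the $q$-th power map on each fibre. These neighbourhoods have canonical spin$^c$-structures, with spinor bundles
\[
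(\mathbb C\oplus T\widehat F)\otimes(\mathbb C\oplus\nu)\quad\text{and}\quad(\mathbb C\oplus T\widehat F)\otimes(\mathbb C\oplus\widetilde\nu).
\]
Off the zero section, the derivative of $\pi$ identifies the second equivariantly with the pullback of the first.

Let $\s$ be a spin$^c$-structure on $\widehat Z$. Near $\widehat F$ it is the canonical structure twisted by a line bundle $E$. Glue the pullback of $\s$ off the branch surface to the canonical structure upstairs twisted by $\pi^*E$. This defines a $G$-equivariant spin$^c$-structure $\pi^!\s$ on $\widehat W$. Only the normal factor has been changed, so the construction commutes with orientation reversal and with restriction to a transverse hypersurface. In particular, the restrictions of $\pi^!\s$ to $W_0$ and to $\Sigma_q(J)$, together with their $G$-actions, do not depend on $\s$. The restriction to $\Sigma_q(J)$ is the distinguished spin$^c$-structure $\s_0$ of \cite{bar}. The normal derivative of $\pi$ vanishes to order $q-1$, so in rational cohomology
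\begin{equation}\label{equ:c1}
c_1(\pi^!\s)=\pi^*\big(c_1(\s)-(q-1)x\big).
\end{equation}

Let $\chi$ be the inverse of the character by which $G$ acts on $\widetilde\nu$. We write $\ind$ for the complex Atiyah--Patodi--Singer index of the Dirac operator. We use invariant metrics which agree on $\Sigma_q(J)$, and the same metric on every copy of $Y$.

\begin{lemma}\label{lem:index}
In the representation ring of $G$,
\[
\ind(W,\pi^!\s)-\ind(W_0,\pi^!\s)=\sum_{k=0}^{q-1}\ind(\widehat Z,\s\otimes\Lambda^{-k})\,\chi^k .
\]
\end{lemma}
\begin{proof}
By additivity the left side is the index on $\widehat W$. Capping off $Y$ and its lifts by copies of one spin$^c$ $4$-manifold adds the same multiple of the regular representation to both sides. So we may assume that $\widehat Z$ is closed. Put $c=c_1(\s)$. The coefficient of $\chi^k$ on the right is $((c-2kx)^2-\sigma(\widehat Z))/8$. We compare characters.

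At the identity the two sides agree by \eqref{equ:sig}, \eqref{equ:c1} and the identity
\[
\sum_{k=0}^{q-1}(c-2kx)^2=q\big(c-(q-1)x\big)^2+\frac{q(q^2-1)}3x^2 .
\]
At an element where $\chi$ takes the value $\omega\ne1$, the fixed point formula gives
\[
\int_{\widehat F}\frac{\operatorname{Td}(\widehat F)\operatorname{ch}(E)}{1-\omega e^{-c_1(\widetilde\nu)}}
=\frac{q\,c\cdot x-q^2x^2}{2(1-\omega)}-\frac{q\omega x^2}{(1-\omega)^2}.
\]
Here we used $\deg\widetilde\nu=qx^2$ and $\chi(\widehat F)+2\deg E=c\cdot\widehat F-\widehat F^2$. The character of the right side is $\frac12\sum_k\omega^k(k^2x^2-k\,c\cdot x)$. The two expressions agree because
\[
\sum_{k=0}^{q-1}k\omega^k=\frac q{\omega-1},\qquad
\sum_{k=0}^{q-1}k^2\omega^k=\frac{q^2}{\omega-1}-\frac{2q\omega}{(\omega-1)^2}.\qedhere
\]
\end{proof}

\section{Equivariant Floer cohomology and Steenrod powers}\label{sec:floer}

Let $H=S^1\times G$ and $R=H^*_H(pt;\F)$. Then $R$ contains a polynomial ring $\F[U,S]$, where $U$ has degree $2$ and comes from $S^1$, and $S$ has degree $e$ and comes from $G$. Here $e=2$ for odd $q$, and $e=1$ for $q=2$ (in which case $S$ is called $Q$ in \cite{bar}). Put $T=S^{2/e}$, normalised so that $T=c_1(\chi)$. The classes
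\[
\lambda_k=U+kT,\qquad 0\le k\le q-1,
\]
are the Euler classes of the representations $\chi^k$ with $S^1$ acting by scalars. A real representation of $G$ of dimension $eh$ without invariant vectors has Euler class a non-zero multiple of $S^h$. We ignore non-zero scalar factors.

For a rational homology sphere $Y'$ with a spin$^c$-structure and a metric, let $SWF(Y')$ be Manolescu's Conley index \cite{man}, formally desuspended by the negative eigenspaces in the finite dimensional approximation. Its $S^1$-fixed part is $S^0$. If $G$ acts on these data, then $\widetilde H^*_H(SWF(Y'))$ is the group $HSW^*_G(Y')$ of \cite{bh}, up to a degree shift. Restriction to the fixed part gives an $R$-linear map
\[
\iota:\widetilde H^*_H(SWF(Y'))\to R[\lambda_0^{-1},\dots,\lambda_{q-1}^{-1}].
\]

We use the following facts about the invariants $\delta_j^{(q)}$ and $\theta^{(q)}$ from \cite[\S\S3--4]{bar}.
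\begin{itemize}
\item[(1)] If $z\in HSW^i_G(\Sigma_q(J),\s_0)$ and $\iota z$ is $S^j$ times a product of powers of the $\lambda_k$, then $\delta_j^{(q)}(J)\le2(i-ej)$. This follows from the definition, because $\lambda_k\equiv U$ modulo $S$.
\item[(2)] If $j$ is least with $\delta^{(q)}_j(-J)\le\sigma^{(q)}(J)/2$, then
\[
(q-1)\theta^{(q)}(J)=\max\{0,\,ej-\sigma^{(q)}(J)/2\}.
\]
\item[(3)] $\theta^{(q)}$ is a subadditive concordance invariant, and $\theta^{(q)}\le g_4$.
\end{itemize}

Let $X$ be a connected spin$^c$ $4$-manifold with $b_1(X)=0$ and $\partial X=\overline{Y_1}\sqcup Y_2$, all of whose boundary components are rational homology spheres. Suppose that $G$ acts on $X$ and on its spinor bundles. The relative Bauer--Furuta invariant \cite{man,kha,bh} is a stable $H$-map
\[
f:S^{\ind X}\wedge SWF(Y_1)\to S^{H^+(X)}\wedge SWF(Y_2),
\]
which on $S^1$-fixed parts is the inclusion $S^0\to S^{H^+(X)}$. The Floer spectrum of a disjoint union is the smash product of those of its components. We allow $G$ to permute the components of $Y_2$. This needs no change to the construction: the gauge slice of \cite{kha}, the Seiberg--Witten map and the spectral projections are all preserved by the action, and an index pair for $Y_2$ is a product of index pairs for the components. Conventions at the incoming end may alter $\ind X$ by a representation depending only on $Y_1$, which will cancel below. By the Thom isomorphism, $f$ induces a map $f^*$ on equivariant cohomology, and restricting to fixed parts gives
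\begin{equation}\label{equ:loc}
\iota f^*(y)=\operatorname{eu}(H^+(X))\operatorname{eu}(\ind X)^{-1}\,\iota(y),
\end{equation}
where $\operatorname{eu}$ is the equivariant Euler class.

Put $\varepsilon=\operatorname{eu}(\ind W_0)^{-1}$, and define a homogeneous ideal
\[
\mathfrak a(J)=\big\{\,a\in\F[U,S]\;:\;a\varepsilon\in\iota\, HSW^*_G(\Sigma_q(-J),\s_0)\,\big\}.
\]

\begin{lemma}\label{lem:ideal}
If $S^j\in\mathfrak a(J)$, then $(q-1)\theta^{(q)}(J)\le\max\{0,\,ej-\sigma^{(q)}(J)/2\}$.
\end{lemma}
\begin{proof}
Regard $W_0$ as a cobordism from $\Sigma_q(-J)$ to the empty set, and write $b_+(W_0)=eh_0$. The first Chern class is torsion on $W_0$. So $f^*(1)$ has degree $eh_0+\sigma^{(q)}(J)/4$ in $HSW_G^*$, and \eqref{equ:loc} gives $\iota f^*(1)=S^{h_0}\varepsilon$. A homogeneous class $z$ with $\iota z=S^j\varepsilon$ therefore has degree $ej+\sigma^{(q)}(J)/4$. Fact (1) gives $\delta_j^{(q)}(-J)\le\sigma^{(q)}(J)/2$, and fact (2) completes the proof.
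\end{proof}

For a spin$^c$-structure $\s$ on $\widehat Z$, define
\[
N(\s)=-\frac{d(Y,\s|_Y)}2-\frac{c_1(\s)^2+b_2(\widehat Z)}8 ,
\]
where $d$ is the Heegaard Floer correction term. This is a non-negative integer, since $\widehat Z$ is negative definite with boundary $\overline Y$.

\begin{proposition}\label{prop:power}
Write $b_+(W)=eh$. For every spin$^c$-structure $\s$ on $\widehat Z$,
\[
S^h\prod_{k=0}^{q-1}\lambda_k^{\,N(\s\otimes\Lambda^{-k})}\in\mathfrak a(J).
\]
\end{proposition}
\begin{proof}
All the structures $\s\otimes\Lambda^{-k}$ have the same restriction $\mathfrak t$ to $Y$. Choose $y\in\widetilde H^*_{S^1}(SWF(\overline Y,\mathfrak t);\F)$ of least degree with $\iota y\ne0$, say $\iota y=U^a$. The Fr\o yshov invariant of $(\overline Y,\mathfrak t)$ is $a$ minus a correction depending on the metric. That correction is $\ind-(c_1^2-\sigma)/8$, evaluated on any spin$^c$ filling. The Fr\o yshov invariant equals $-d(Y,\mathfrak t)/2$, by the graded isomorphism with Heegaard Floer homology \cite{lm,klt,cg,hr}. Hence
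\begin{equation}\label{equ:a}
a-\ind(\widehat Z,\s\otimes\Lambda^{-k})=N(\s\otimes\Lambda^{-k})\quad\text{for every }k .
\end{equation}

The external $q$-th Steenrod power of $y$ is a class on $SWF(\overline Y)^{\wedge q}$, equivariant for the wreath product $S^1\wr G$. Let $\mathcal P(y)$ be its restriction to $H$. The power operation is natural and multiplicative. It sends the Thom and Euler classes of a representation to those of its tensor product with the regular representation of $G$. In particular it sends $U$ to $\lambda_0\cdots\lambda_{q-1}$, and so
\[
\iota\mathcal P(y)=(\lambda_0\cdots\lambda_{q-1})^a .
\]

Regard $(W,\pi^!\s)$ as a cobordism from $\Sigma_q(-J)$ to $q$ copies of $\overline Y$. Over $Y$ the structure $\pi^!\s$ is a pullback, so $G$ acts on the Floer spectrum of the outgoing end by permuting the factors. By \eqref{equ:loc} and Lemmas \ref{lem:betti} and \ref{lem:index},
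\[
\iota f^*\mathcal P(y)=S^h\,\varepsilon\prod_{k=0}^{q-1}\lambda_k^{\,a-\ind(\widehat Z,\s\otimes\Lambda^{-k})}.
\]
The result now follows from \eqref{equ:a}.
\end{proof}

\section{An upper bound for satellites}\label{sec:upper}

Let $P$ be a pattern knot in a solid torus. Write $P(K)$ for the untwisted satellite of $K$, and $P_r(K)$ for the satellite formed using the framing $r$. Let $O$ be the unknot.

\begin{theorem}\label{thm:sat}
Suppose that the winding number $m\ge0$ of $P$ is divisible by $q$. If $r\ge\max\{1,2\nu^*(K)\}$, then
\[
\theta^{(q)}(P_r(K))\le g_4(P(O))+m\nu^*(K)+\frac{rm(m-1)}2 .
\]
If $m=0$, it suffices that $r\ge\max\{1,2\nu^+(K)\}$.
\end{theorem}

Proposition \ref{prop:power} supplies products of the $\lambda_k$, whereas Lemma \ref{lem:ideal} asks for a power of $S$. The next two lemmas connect these. In them, forms in $U$ and $T$ are graded by polynomial degree.

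\begin{lemma}\label{lem:forms}
Let $f_0,\dots,f_b\in\F[U,T]$ be non-zero forms with no common factor. Suppose that $\deg f_0\le D$ and that $\deg\operatorname{lcm}(f_i,f_{i+1})\le D+1$ for each $i$. Then the ideal they generate contains every form of degree $D$.
\end{lemma}
\begin{proof}
Two coprime binary forms of degrees $\alpha,\beta$ generate all forms of degree at least $\alpha+\beta-1$. So two forms $f,f'$ generate all multiples of $\gcd(f,f')$ of degree at least $\deg\operatorname{lcm}(f,f')-1$.

Let $g_i=\gcd(f_0,\dots,f_i)$. We show by induction that the ideal contains every multiple of $g_i$ of degree $D$. This is clear for $i=0$. If it holds for $i$, then the ideal contains the degree $D$ part of $(g_i,f_{i+1})$. Since $\operatorname{lcm}(g_i,f_{i+1})$ divides $\operatorname{lcm}(f_i,f_{i+1})$, that part consists of all multiples of $g_{i+1}$ of degree $D$. Finally, $g_b=1$.
\end{proof}

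Fix integers $s\ge0$, $\ell\ge1$ and $r\ge\max\{1,2s\}$. For $c\equiv r\pmod2$, choose $c'\equiv c\pmod{2r}$ with $|c'|\le r$. Put $i=(r-|c'|)/2$ and
\begin{equation}\label{equ:n}
A(c)=\max\left\{0,\left\lceil\frac{s-i}2\right\rceil\right\}+\frac{c^2-c'^2}{8r},
\qquad f_c=\prod_{k=0}^{q-1}\lambda_k^{\,A(c+2k\ell r)} .
\end{equation}
Let $c_0=2s-r$ and
\begin{equation}\label{equ:D}
D=\deg f_{c_0}=\frac12\sum_{k=0}^{q-1}k\ell(c_0+k\ell r).
\end{equation}

\begin{lemma}\label{lem:comb}
The ideal generated by the forms $f_c$ contains $T^D$.
\end{lemma}
\begin{proof}
The function $A$ is even, vanishes for $|c|\le r-2s$, and satisfies
\begin{equation}\label{equ:period}
A(c+2r)-A(c)=(c+r)/2 .
\end{equation}
Direct substitution gives
\begin{equation}\label{equ:values}
A(c_0-2j)=\begin{cases}\lceil j/2\rceil,&0\le j\le2s,\\ j-s,&2s\le j\le r.\end{cases}
\end{equation}
Thus $A$ is non-decreasing on $[c_0,c_0+2r]$. By \eqref{equ:period}, for every integer $u\geq0$, each increment $A(c+2)-A(c)$ within $[c_0+2ur,c_0+2(u+1)r]$ is at least $u$.

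Put $t=(q-1)\ell$ and $c_*=-c_0-2tr$. Then $c_0-c_*=2(t-1)r+4s\ge0$. We apply Lemma \ref{lem:forms} to $f_{c_0},f_{c_0-2},\dots,f_{c_*}$. For $k\le q-2$, the form $f_{c_0-2k\ell r}$ is in this list and is not divisible by $\lambda_k$. The form $f_{c_*}$ is not divisible by $\lambda_{q-1}$. So there is no common factor. It remains to prove that
\[
M(c):=\sum_{k=0}^{q-1}\max\{A(c+2k\ell r),\,A(c+2+2k\ell r)\}\le D+1
\]
for $c_*\le c\le c_0-2$.

By \eqref{equ:period}, $A$ is convex along each progression of step $2r$, and hence so is $M$. Since $A$ is even, $M$ is invariant under the reflection $c\mapsto c_0+c_*-2-c$ of the interval. It therefore suffices to consider $c=c_0-2j$ in the interval with $1\le j\le r$.

For such $c$, the term $k=0$ of $M(c)$ is $A(c_0-2j)\le j$. For $k\ge1$ we have $c+2k\ell r\ge c_0$, so the $k$-th term is
\[
A\big(c_0+2k\ell r-2(j-1)\big)\le A(c_0+2k\ell r).
\]
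If $t\ge2$, the increments involved in the term $k=q-1$ are at least $t-1\ge1$. That term is then at most $A(c_0+2tr)-(j-1)$, and $M(c)\le D+1$ follows. If $t=1$, then $q=2$, $\ell=1$, $j\le2s$ and $D=s$. In this case \eqref{equ:values} gives
\[
M(c)=\lceil j/2\rceil+\lceil(2s-j+1)/2\rceil=s+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
Let $Y=S^3_r(K)$, and let $Z$ be the surgery cobordism from $S^3$ to $Y$ with its orientation reversed. Then $Z$ is simply connected and negative definite, and $\partial Z=S^3\sqcup\overline Y$. The group $H_2(\widehat Z;\Z)$ is generated by a capped Seifert surface $\Sigma$, with $\Sigma^2=-r$.

The knot $J=P_r(K)$ lies in the attaching region of the $2$-handle. In the boundary sphere of that handle it is a copy of $P(O)$. So $J$ bounds a surface $F\subset Z$ of genus $g=g_4(P(O))$, with $[\widehat F]=m[\Sigma]$. Write $m=q\ell$. We are in the setting of Section \ref{sec:branch}, with $x=\ell[\Sigma]$ and $x^2=-\ell^2r$.

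For $c\equiv r\pmod2$, let $\s_c$ be the spin$^c$-structure with $\langle c_1(\s_c),\Sigma\rangle=c$. Then $\s_c\otimes\Lambda^{-k}=\s_{c+2k\ell r}$. With $c'$ and $i$ as in \eqref{equ:n}, the surgery formula of Ni and Wu \cite{nw}, whose proof applies over any field, states that
\[
d(Y,\s_c|_Y)=\frac{c'^2-r}{4r}-2V_i(K).
\]
Therefore $N(\s_c)=V_i(K)+(c^2-c'^2)/8r$.

If $m=0$, take $c=r-2\nu^+(K)$. Then $N(\s_c)=0$, and Proposition \ref{prop:power} gives $S^h\in\mathfrak a(J)$. Lemmas \ref{lem:betti} and \ref{lem:ideal} now give $\theta^{(q)}(J)\le g$.

If $m>0$, take $s=\nu^*(K)$. By \eqref{equ:nustar} we have $N(\s_c)\le A(c)$ for all $c$. So Proposition \ref{prop:power} gives $S^hf_c\in\mathfrak a(J)$ for all $c$, and Lemma \ref{lem:comb} gives $S^hT^D\in\mathfrak a(J)$. By Lemma \ref{lem:betti} and \eqref{equ:D},
\begin{align*}
eh+2D-\frac{\sigma^{(q)}(J)}2
&=(q-1)g+\frac{q(q^2-1)}6\ell^2r+\frac{q(q-1)(2q-1)}6\ell^2r+\frac{q(q-1)}2\ell(2s-r)\\
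&=(q-1)\left(g+ms+\frac{rm(m-1)}2\right).
\end{align*}
The theorem follows from Lemma \ref{lem:ideal}.
\end{proof}

\section{Recovering the tau invariant}\label{sec:lower}

Recall that a \emph{slice-torus invariant} is a homomorphism $\varphi$ from the concordance group to $\mathbb R$ such that $\varphi\le g_4$, with equality on positive torus knots. Throughout this section, $\varphi$ denotes either $\theta^{(q)}$ or a slice-torus invariant satisfying $\varphi\le\theta^{(q)}$. In both cases $\varphi$ is subadditive and at most $g_4$. It therefore changes by at most $g$ along a cobordism of genus $g$.

\begin{lemma}\label{lem:braid}
If the knot $J$ is the closure of a positive braid, then $\varphi(J)$ equals the Seifert genus $g(J)$.
\end{lemma}
\begin{proof}
After a positive stabilisation if necessary, the number $a$ of strands is coprime to $q$. By inserting positive crossings we can reach the standard braid for $T_{a,b}$, for some $b$ coprime to $aq$. This gives a cobordism from $J$ to $T_{a,b}$ of genus $g(T_{a,b})-g(J)$. We have $\varphi(T_{a,b})=g(T_{a,b})$. For a slice-torus invariant this holds by definition. For $\theta^{(q)}$ it is the theorem of Baraglia and Hekmati \cite{bh2}, which applies because $q\nmid ab$. Hence $\varphi(J)\ge g(J)$. The reverse inequality follows from $\varphi\le g_4$.
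\end{proof}

\begin{lemma}\label{lem:steep}
For every knot $K$ and all sufficiently large $p$,
\[
\nu^*(K\#T_{p,p+1})=\tau(K)+p(p-1)/2 .
\]
\end{lemma}
\begin{proof}
Put $g=p(p-1)/2$, $\tau=\tau(K)$ and $s=\tau+g$, which is positive for large $p$. Since $\tau$ is additive and at most $\nu^*$, we need only prove \eqref{equ:nustar} for $K\#T_{p,p+1}$ and $0\le i\le s$.

Let $C$ be the knot Floer complex of $K$, a finitely generated free complex over $\F[u,v]$. Let $\zeta$ be the generator in bidegree $(0,0)$ of the homology of $C[u^{-1},v^{-1}]$. Then $V_i(K)$ is the least $k$ such that $u^kv^{k+i}\zeta$ is represented by a cycle in $C$. By the definition of $\tau$, there is a homogeneous cycle in $C/uC$ of Alexander degree $\tau$ which generates the homology after inverting $v$. The homology of $C[v^{-1}]$ is free of rank one over $\F[u,v^{\pm1}]$. So this cycle lifts to a cycle
\[
z=z_0+uz_1,\qquad z_0\in C,\quad z_1\in C[v^{-1}],
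\]
which represents $v^\tau\zeta$ after rescaling. Choose $a\ge0$ with $v^az_1\in C$, so that $v^az\in C$ as well. Note that $a$ does not depend on $p$.

The complex of $T_{p,p+1}$ is a staircase \cite{os}. It is a free resolution of the ideal $I$ spanned by the monomials $u^kv^{k+i}$ with
\[
k\ge V_i(T_{p,p+1})=\#\big(\Gamma\cap[0,g-i)\big),\qquad i\in\Z,
\]
where $\Gamma$ is the semigroup generated by $p$ and $p+1$; see \cite{bl}. By the K\"unneth formula, the complex of $K\#T_{p,p+1}$ is quasi-isomorphic to the subcomplex $IC\subset C$.

For $i=s$, the class $v^s\zeta$ is represented by $v^gz_0+uv^{g-a}(v^az_1)$. We have $v^g\in I$, and $uv^{g-a}\in I$ when $p>a$. So $V_s(K\#T_{p,p+1})=0$.

For $0\le i<s$, put $k=\lceil(s-i)/2\rceil$ and $j=s-i+a$. The class $u^kv^{k+i}\zeta$ is represented by $u^kv^{k+i-\tau-a}(v^az)$. This lies in $IC$ provided that $\#(\Gamma\cap[0,j))\le k$. If $j\le p$, the count is $1\le k$. Otherwise let $b=\lfloor(j-1)/p\rfloor$. For large $p$ we have $j\le s+a\le p^2/2$, so $1\le b\le p/2$. For $0\le b'<p$, the semigroup has $b'+1$ elements in $[b'p,(b'+1)p)$. Hence, if $p\ge2a+10$,
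\[
2\,\#\big(\Gamma\cap[0,j)\big)\le(b+1)(b+2)\le b(p/2+5)\le bp-a<s-i\le2k .\qedhere
\]
\end{proof}

We regard $K_{m,n}$ as the closure of the braid $\beta^n$ in a zero-framed neighbourhood of $K$, where $\beta=\sigma_1\cdots\sigma_{m-1}$. Inserting one copy of $\beta$ takes $m-1$ band moves.

\begin{proposition}\label{prop:bounds}
Let $q$ divide $m$. Then
\begin{itemize}
\item[(1)] $\varphi(K_{m,n})\le m\nu^*(K)+(m-1)(n-1)/2$ if $n>m\max\{1,2\nu^*(K)\}$;
\item[(2)] $\varphi(K_{m,n})\ge m\tau(K)+(m-1)(n-1)/2$ for all $n$.
\end{itemize}
\end{proposition}
\begin{proof}
For (1), let $r=\max\{1,2\nu^*(K)\}$ and let $P$ be the $(m,1)$ cabling pattern. Then $P(O)$ is unknotted and $P_r(K)=K_{m,mr+1}$. Theorem \ref{thm:sat} gives (1) for $n=mr+1$. For larger $n$, inserting copies of $\beta$ gives a cobordism from $K_{m,mr+1}$ to $K_{m,n}$ of genus $(m-1)(n-mr-1)/2$, and (1) follows.

For (2), let $L=T_{p,p+1}$ and $J=L\#-K$. By Lemma \ref{lem:steep} we can choose $p$ so that $\nu^*(J)=g(L)-\tau(K)$. Choose a large $n'\equiv-1\pmod m$ and put $n''=n+n'+1$, which is coprime to $m$.

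Take $m$ parallel copies of the band which joins $K$ and $J$ to form $K\#J$. They turn the split union of $K_{m,n}$ and $J_{m,n'}$ into the closure of $\beta^{n+n'}$ along $K\#J$. The first of these bands forms the connected sum $K_{m,n}\#J_{m,n'}$. The other $m-1$, followed by the insertion of one more copy of $\beta$, give a cobordism of genus $m-1$ from this sum to $(K\#J)_{m,n''}$. The last knot is concordant to $L_{m,n''}$. Hence
\[
\varphi(L_{m,n''})\le\varphi(K_{m,n})+\varphi(J_{m,n'})+m-1 .
\]
For large $n'$, the knot $L_{m,n''}$ is the closure of a positive braid. So Lemma \ref{lem:braid} and part (1) give
\begin{align*}
\varphi(L_{m,n''})&=mg(L)+(m-1)(n+n')/2,\\
\varphi(J_{m,n'})&\le mg(L)-m\tau(K)+(m-1)(n'-1)/2 .
\end{align*}
Substituting these into the previous inequality proves (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:qm}, \ref{thm:main} and \ref{thm:tau}]
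Theorem \ref{thm:main} is Proposition \ref{prop:bounds} with $\varphi=\theta^{(q)}$. By Lemma \ref{lem:steep}, its two bounds coincide for the companion $K\#T_{p,p+1}$ when $p$ is large. This gives Theorem \ref{thm:tau}.

Now let $\varphi\le\theta^{(q)}$ be a slice-torus invariant. Since $-(K_{m,n})=(-K)_{m,-n}$, Proposition \ref{prop:bounds} (2) applied to $K$ and to $-K$ gives
\[
m\tau(K)+\frac{(m-1)(n-1)}2\le\varphi(K_{m,n})\le m\tau(K)+\frac{(m-1)(n+1)}2 .
\]
By \cite{it} we may take $q=2$ and $\varphi=q_M$. This proves the inequalities in Theorem \ref{thm:qm}. For $(m,n)=(2,1)$ they read $2\tau(K)\le q_M(K_{2,1})\le2\tau(K)+1$.
\end{proof}

\begin{corollary}
For every pattern $P$ of even winding number $m\ge2$ there is a constant $C_P$ such that $|q_M(P(K))-m\tau(K)|\le C_P$ for all knots $K$.
\end{corollary}
\begin{proof}
The pattern $P$ is homologous to the $(m,1)$ cabling pattern, so the two cobound a connected oriented surface in $S^1\times D^2\times[0,1]$. This gives a cobordism from $P(K)$ to $K_{m,1}$ whose genus does not depend on $K$. Now apply Theorem \ref{thm:qm}.
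\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $K$ be alternating with $\sigma(K)\le0$. By \cite{os2}, $\tau(K)=-\sigma(K)/2$ and equality holds in \eqref{equ:nustar} with $s=\tau(K)$. So $\tau(K)=\nu^*(K)$. For every prime $q$ dividing $m$ and every $n>m\max\{1,-\sigma(K)\}$ coprime to $m$, we obtain
\[
\theta^{(q)}(K_{m,n})=-\frac{m\sigma(K)}2+\frac{(m-1)(n-1)}2 .
\]
\end{example}

\begin{example}
Let $K_N$ be the connected sum of $N$ copies of $-9_{42}$, with the conventions of \cite{bar}. Then $\sigma(K_N)=-2N$ and $g_4(K_N)=N$, so $\theta^{(2)}(K_N)=N$. Also $q_M(K_N)=N$, by \cite{isst}. On the other hand $\nu^+(\pm9_{42})=0$ \cite[\S4]{bar}. Subadditivity of $\nu^+$ gives $\tau(K_N)=\nu^*(K_N)=0$. Hence
\[
\theta^{(2)}\big((K_N)_{2,3}\big)=1,\qquad q_M\big((K_N)_{2,1}\big)\in\{0,1\}
\]
for all $N$. So cabling can lower both invariants by an arbitrarily large amount. In particular, Theorem \ref{thm:qm} is false with $q_M(K)$ in place of $\tau(K)$.
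\end{example}

\begin{example}
Whitehead doubling has winding number zero and takes the unknot to the unknot. By Theorem \ref{thm:sat}, for every prime $q$ the invariant $\theta^{(q)}$ vanishes on the $r$-twisted Whitehead doubles of $K$ whenever $r\ge\max\{1,2\nu^+(K)\}$. Here $\nu^+$ is taken over $\Z/q\Z$.
\end{example}

\end{document}
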